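\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Strategy-proof Popular Mechanisms: A Correction]{Strategy-proof Popular Mechanisms:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents with weighted votes must share out indivisible objects. The main theorem of Afacan and B\'o describes the weights for which a strategy-proof mechanism can select a popular matching whenever one exists. As stated, that theorem is false: no such mechanism exists for the weights $(7,4,2,2)$, which satisfy its condition. We give the exact condition and a short, self-contained proof of the corrected theorem, which includes every case in which the original holds. Call a sequence of agents a ladder if each weighs at least as much as her predecessors together. A matching is popular exactly when it is non-wasteful and all its envy paths are ladders. A strategy-proof popular mechanism exists exactly when any two equally weighted agents can be placed at the foot of any ladder of other agents. We also correct the accompanying results on serial dictatorships and Nash implementation.
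\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group divides some indivisible objects among its members, and that any proposed division can be put to a weighted vote against any other. Each member votes for the division that gives her the better object, and abstains if her object is the same in both. A matching that loses no such vote is \textbf{w-popular}. There may be none, so a mechanism is called w-popular if it finds one at every problem that has one. For which weights can such a mechanism be strategy-proof?

The main theorem of \citet[Theorem~1]{AB} makes three assertions.\footnote{Statements and numbering refer to the arXiv version. We have not compared it with the journal text.} First, such a mechanism exists if and only if the weights are \emph{distinct} or \emph{essentially distinct}. The latter means that the only tie is between the two lightest agents, and that every other agent weighs at least as much as these two together. Second, for those weights, every serial dictatorship (SD) that lets heavier agents choose earlier is such a mechanism. Third, for all weights, every w-popular matching is the outcome of an SD of this kind.

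The theorem cannot be proved as stated, because the first two assertions are false. The weights $(7,4,2,2)$ are essentially distinct, yet they admit no strategy-proof w-popular mechanism. The original proof shows that a w-popular matching is one of two SD outcomes, and then takes both outcomes to be w-popular. But the way the tie is broken can decide whether a long chain of promotions wins its vote.

We prove the theorem with the exact condition on the weights (Theorem~\ref{thm:main}). It confirms the original statement at every weight profile where that statement is true, and reverses the first two assertions at all the others.

The simplification comes from comparing matchings only once. Lemma~\ref{lem:ladder} reduces w-popularity to a test on envy paths, which replaces the separate exchange arguments of the original proof. The third assertion then follows by sorting the agents, and the corrected second assertion takes one paragraph. The impossibility part needs one construction that the original proof lacks, and it is checked in a three-row table. No outside result is used. The same tools give corrected forms of the other two theorems of Afacan and B\'o (Theorems~\ref{thm:char} and~\ref{thm:nash}).

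\subsection{Related literature}

The question, the model and the axioms are those of \citet{AB}. So is the manipulation that we use when three agents have the same weight. We know of no earlier correction of their theorem.

Popularity goes back to \citet{Gar}, and its study with one-sided preferences to \citet{AIKM}. Our closest source on weighted popularity is \citet{Mes}, who tests a class of ``well-formed'' matchings by the cost of their \emph{promotion paths}. This idea was extended to capacities by \citet{SM}, and to matroids most recently by \citet{IKMT}. Lemma~\ref{lem:ladder} is Mestre's idea, stated for arbitrary matchings so that well-formedness and his pruning procedure are not needed. Example~\ref{ex} is a trimmed version of the instance in Figure~1 of his arXiv paper, with the same weights. He uses it to show that a well-formed matching need not be popular, but it already contradicts the second assertion above. What we add is the consequence for incentives and the exact condition on the weights.

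The link between SDs and the direction of envy (Lemma~\ref{lem:sd}) is standard; see \citet{Sve} and \citet{ACMM}. The tie-breaking rules in Theorem~\ref{thm:char} are instances of the acyclic priority rules of \citet{Erg}. The proof of Theorem~\ref{thm:nash} is a monotonicity argument in the manner of \citet{Mas}.

\section{Model}

There is a finite set $N$ of $n\geq3$ agents and a finite set $O$ of at least $n$ objects. A \textbf{problem} $(P,q)$ gives each object $a$ a capacity $q_a$, and each agent $i$ a strict preference $P_i$ over $O\cup\{\emptyset\}$, where $\emptyset$ means being unassigned. Objects preferred to $\emptyset$ are \textbf{acceptable}. We describe a preference by listing its acceptable objects from best to worst, as in $P_i:a,b$. The order of the remaining objects is arbitrary.

A \textbf{matching} $\mu$ gives each agent $i$ an assignment $\mu_i\in O\cup\{\emptyset\}$ and respects the capacities. It is \textbf{non-wasteful} if everything that an agent prefers to her assignment is filled to capacity. We regard $\emptyset$ as having unlimited capacity, so at a non-wasteful matching nobody holds an unacceptable object.\footnote{Afacan and B\'o do not mention $\emptyset$ in their definition, but the proof of their Theorem~2 uses this convention. It has no bearing on the statement of Theorem~\ref{thm:main}.} A \textbf{mechanism} $\psi$ selects a matching $\psi(P,q)$ at each problem. It is non-wasteful if all its outcomes are. Proofs are in the Appendix.

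\section{Weights and Popularity}

Fix a weight $w_i>0$ for each agent $i$.

\begin{defn}
A matching $\nu$ is \textbf{more w-popular} than $\mu$ if the agents who prefer $\nu$ to $\mu$ have greater total weight than those who prefer $\mu$ to $\nu$. A matching is \textbf{w-popular} if no other is more w-popular. A mechanism is \textbf{w-popular} if it selects a w-popular matching at every problem that has one.
\end{defn}

Agent $i$ \textbf{envies} agent $j$ at $\mu$ if $\mu_j\mathrel{P_i}\mu_i$. An \textbf{envy path} is a sequence of agents, possibly with repetitions, in which each agent but the last envies the next.

\begin{defn}
A \textbf{ladder} is a sequence $(j_1,\dots,j_k)$ of distinct agents such that
\[
w_{j_1}+\dots+w_{j_{\ell-1}}\leq w_{j_\ell}\qquad\text{for }\ell=2,\dots,k.
\]
\end{defn}

Every subsequence of a ladder, including the empty one, is a ladder.

\begin{lem}\label{lem:ladder}
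A matching is w-popular if and only if it is non-wasteful and all its envy paths are ladders.
\end{lem}

\begin{example}\label{ex}
Agents $1,2,3,4$ have weights $7,4,2,2$. All capacities are one, and
\[
P_1:c,\qquad P_2:c,b,\qquad P_3:b,a,\qquad P_4:a.
\]
The matching $(c,b,a,\emptyset)$ has the envy path $(4,3,2,1)$, whose weights $2,2,4,7$ do not form a ladder. Indeed, it loses by $8$ to $7$ against $(\emptyset,c,b,a)$. The matching $(c,b,\emptyset,a)$ is non-wasteful, and its maximal envy paths are $(3,4)$ and $(3,2,1)$. Their weights are $2,2$ and $2,4,7$, so this matching is w-popular.
\end{example}

\section{Implementation}

A mechanism is \textbf{strategy-proof} if, at every problem, no agent can obtain an assignment she prefers by changing only her own report. In the \textbf{SD} for a given ordering, the agents take turns choosing their favorite among $\emptyset$ and the objects still available. An SD is \textbf{consistent} if heavier agents always precede lighter ones.

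\begin{lem}\label{lem:sd}
A matching is the outcome of the SD for a given ordering if and only if it is non-wasteful and each agent envies only agents who precede her.
\end{lem}

In Example~\ref{ex}, either of the tied agents can be placed at the foot of the ladder $(2,1)$, but not both. Our condition says that there is always room for both.

\begin{defn}\label{def:safe}
The weights are \textbf{tie-safe} if, for any two agents $x\neq y$ with $w_x=w_y$ and any ladder $Z$ of other agents, $(x,y,Z)$ is a ladder.
\end{defn}

When $Z$ has one member, the requirement is that every third agent weigh at least $w_x+w_y$. A tied pair is then strictly lighter than everyone else, so there is at most one such pair. This gives the following.

\begin{fact}\label{fact}
The weights are distinct or essentially distinct if and only if the requirement of Definition~\ref{def:safe} holds for all one-agent ladders $Z$.
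\end{fact}

Thus the two conditions agree when $n=3$, and distinct weights are always tie-safe. The weights $(7,5,3,1,1)$ are tie-safe, while $(7,4,2,2)$ are not.

\begin{thm}\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] There is a strategy-proof w-popular mechanism if and only if the weights are tie-safe.
\item[(ii)] For tie-safe weights, every consistent SD is strategy-proof and w-popular.
\item[(iii)] For all weights, every w-popular matching is the outcome of a consistent SD.
\end{itemize}
\end{thm}

The original theorem has ``distinct or essentially distinct'' in place of ``tie-safe''. Example~\ref{ex} refutes its item (ii), since the SD with ordering $1,2,3,4$ selects the losing matching. It also refutes its item (i). The two matchings $(c,b,a,\emptyset)$ and $(c,b,\emptyset,a)$ are the only consistent SD outcomes, so by (iii) a w-popular mechanism leaves agent $3$ unassigned. If agents $3$ and $4$ both list only $a$, these two matchings are exactly the w-popular ones, so one of the two agents receives $a$. By symmetry we may suppose that it is agent $3$. She then gains in the example by dropping $b$ from her list.

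Equal weights are not tie-safe, so the unweighted impossibility result of Afacan and B\'o stands.

\begin{cor}
If all weights are equal, no w-popular mechanism is strategy-proof.
\end{cor}

We turn to their characterization of SDs. A \textbf{dispute} between $i$ and $j$ over an object $a$ is a problem in which $q_a=1$, both agents find only $a$ acceptable, and nobody else finds any object acceptable. A mechanism \textbf{preserves dispute resolutions} if the following holds. Suppose that at one of its outcomes $i$ envies $j$, who holds the object $a$, and that $i$ would be unassigned on reporting a preference with only $a$ acceptable. Then the mechanism gives $a$ to $j$ and $\emptyset$ to $i$ in every dispute between them over $a$.

For tie-safe weights with a tied pair $x,y$, and a map $\tau:O\to\{x,y\}$, define the \textbf{$\tau$-SD} as follows. The other agents choose first, in decreasing order of weight. If $x$ and $y$ then both want the last copy of some object $a$, agent $\tau(a)$ chooses before the other. Otherwise their order does not affect the outcome. For distinct weights, ``$\tau$-SD'' means the unique consistent SD.

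\begin{thm}\label{thm:char}
Let the weights be tie-safe. A mechanism is non-wasteful, w-popular and strategy-proof and preserves dispute resolutions if and only if it is a $\tau$-SD.
\end{thm}

For distinct weights, this is Theorem~2 of Afacan and B\'o. With a tie, their conclusion that the mechanism is a consistent SD holds only problem by problem, because $\tau$ need not be constant.

Finally, a mechanism is \textbf{w-popular in equilibrium} if its preference reporting game has a pure Nash equilibrium at every problem, and every such equilibrium yields a matching that is w-popular for the true preferences whenever one exists. Their Theorem~3 needs the same correction as their Theorem~1.

\begin{thm}\label{thm:nash}
Some mechanism is w-popular in equilibrium if and only if the weights are tie-safe.
\end{thm}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Let $\mu$ be w-popular. Waste or an envy cycle would let us help some agents and hurt none. So $\mu$ is non-wasteful, and its envy paths repeat no agent. Given an initial segment $(j_1,\dots,j_\ell)$ of an envy path, give each of $j_1,\dots,j_{\ell-1}$ the object of her successor and leave $j_\ell$ unassigned. The first $\ell-1$ agents gain and only $j_\ell$ loses. Hence $w_{j_1}+\dots+w_{j_{\ell-1}}\leq w_{j_\ell}$.

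Conversely, let $\mu$ satisfy the two conditions, and let $\nu$ be any matching. Call an agent a gainer or a loser if she is better or worse off under $\nu$. Label the copies of each object so that an agent whose assignment is unchanged keeps her copy. By non-wastefulness, each gainer takes a copy that someone held under $\mu$. Draw an arrow from the gainer to that agent, whom she envies and who is herself a gainer or a loser. No agent receives two arrows, and there is no cycle because ladders repeat no agent. The arrows therefore form disjoint envy paths that cover all the gainers, each consisting of gainers followed by one loser. On each path the loser weighs at least as much as the gainers together. So $\nu$ is not more w-popular than $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sd}]
In an SD, whatever an agent prefers to her choice has been used up by her predecessors. This gives both conditions. Conversely, let $\mu$ satisfy them, and suppose inductively that the predecessors of $i$ have chosen their assignments under $\mu$. Then $\mu_i$ is available. Every object that $i$ prefers is filled under $\mu$ by agents she envies, who all precede her. So she chooses $\mu_i$.
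\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item (iii).} By Lemma~\ref{lem:ladder}, a w-popular matching is non-wasteful, has no envy cycle, and has no agent who envies a lighter one. We can therefore order the agents by decreasing weight, breaking ties so that each comes after everyone she envies. Now apply Lemma~\ref{lem:sd}.

\emph{Item (ii).} An SD is strategy-proof because an agent's options do not depend on her report. Let $\sigma$ be a consistent SD outcome at a problem with a w-popular matching $\mu$. By (iii), $\mu$ is also a consistent SD outcome, so $\sigma=\mu$ if the weights are distinct. Otherwise, by Fact~\ref{fact}, the only tie is between the two lightest agents $x,y$, and $\sigma$ agrees with $\mu$ on $H=N\setminus\{x,y\}$. By Lemma~\ref{lem:sd}, $\sigma$ is non-wasteful and its envy paths run backward through the ordering. Each of them is thus a subsequence of $(x,y,Z)$ or $(y,x,Z)$, where $Z$ is its part in $H$. Since $Z$ is also an envy path of $\mu$, it is a ladder. By tie-safety, so is the whole path. Lemma~\ref{lem:ladder} shows that $\sigma$ is w-popular.

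\emph{Item (i).} Sufficiency follows from (ii). Suppose that the weights are not tie-safe and that $\psi$ is strategy-proof and w-popular. Choose agents $x,y$ of equal weight $t$ and a ladder $Z=(z_1,\dots,z_k)$ of other agents such that $(x,y,Z)$ is not a ladder, with $k$ as small as possible. If $k>1$, the weights are essentially distinct by Fact~\ref{fact}. Hence
\[
\text{either}\quad k=1\text{ and }w_{z_1}\leq t,\qquad\text{or}\quad t<w_{z_1}<\dots<w_{z_k}.
\]
Below, all capacities are one, and agents who are not mentioned find no object acceptable. At a non-wasteful matching they neither envy nor are envied.

\textbf{Case 1.} $w_{z_1}=t$. Give $x,y,z_1$ the preference $a,b$. One of them, $j$, receives neither $a$ nor $b$ from $\psi$. Let her list only $b$. Giving $b$ to $j$ and $a$ to one of the other two is now w-popular, since no envy path has more than two agents. A non-wasteful matching that denies $b$ to $j$ must give $b$ and $a$ to the other two. It then has an envy path of three equal weights, which is not a ladder. So $j$ receives $b$ at every w-popular matching, and her misreport is profitable.

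\textbf{Case 2.} $w_{z_1}\neq t$.\footnote{The original proof applies the manipulation of Case~1 to all the weights that it excludes. That argument fails for $(2,2,1)$: after the lightest agent deviates, there is still no w-popular matching. Case~2 covers such weights as well.} Take objects $a,d_1,\dots,d_k$, which is possible because $k\leq n-2$. Set $P_{z_k}:d_k$, and $P_{z_\ell}:d_{\ell+1},d_\ell$ for $\ell<k$. Agents $x$ and $y$ will each have one of the preferences
\[
A:\ a,\qquad\qquad
L:\ \begin{cases}
a,d_1&\text{if $(x,Z)$ is not a ladder,}\\
d_1,a&\text{if $(x,Z)$ is a ladder.}
\end{cases}
\]
Write $(L,A)$ for the problem in which $x$ has $L$ and $y$ has $A$, and similarly for the other pairs. Let $\mu^x$ assign $a$ to $x$, $d_\ell$ to each $z_\ell$, and nothing to anyone else. Define $\mu^y$ in the same way with $y$ in place of $x$. Both are non-wasteful. The table lists their maximal envy paths, with a star on exactly those that are not ladders.
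\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{Problem}&\mu^x&\mu^y\\ \hline
(A,A)&(y,x),\ Z&(x,y),\ Z\\
(L,A)\text{ with }L:a,d_1&(y,x),\ Z&(x,y),\ (x,Z)^*\\
(L,A)\text{ with }L:d_1,a&(y,x,Z)^*&(x,y),\ (x,Z)
\end{array}
\]

No other matching is w-popular at these problems. By (iii), only consistent SD outcomes need checking. If $w_{z_1}>t$, agents $z_k,\dots,z_1$ take $d_k,\dots,d_1$ before $x$ and $y$ choose, so the outcome is $\mu^x$ or $\mu^y$. If $w_{z_1}<t$, then $k=1$ and $L:a,d_1$. The only further outcome then arises at $(L,A)$, when $y$ takes $a$ and $x$ takes $d_1$. Its envy path $(z_1,x,y)$ is not a ladder.

By Lemma~\ref{lem:ladder} and the symmetry between $x$ and $y$, we conclude:
\begin{equation}\label{eq:flip}
\begin{minipage}{0.85\textwidth}
At $(A,A)$, the w-popular matchings are $\mu^x$ and $\mu^y$. One of them is the only w-popular matching at $(L,A)$, and the other is the only one at $(A,L)$.
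\end{minipage}
\end{equation}
Agent $x$ prefers $\mu^x$ to $\mu^y$ under both $A$ and $L$. If $\psi(A,A)\neq\psi(L,A)$, she would gain at one of these problems by switching her report. So $\psi(A,A)=\psi(L,A)$. The same argument for $y$ gives $\psi(A,A)=\psi(A,L)$, contradicting \eqref{eq:flip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
When there is a tie, let $x,y$ be the tied agents and $H=N\setminus\{x,y\}$.

A $\tau$-SD always selects a consistent SD outcome, so it is non-wasteful, and it is w-popular by Theorem~\ref{thm:main}(ii). It is strategy-proof because each agent receives her favorite from a menu that her report does not affect. For $x$, the menu consists of everything left by $H$, except for $y$'s favorite $b$ among those options when one copy of $b$ remains and $\tau(b)=y$. The menu of $y$ is symmetric. If $i$ envies $j$, who holds $a$, then either $w_j>w_i$, or the two are tied and $j=\tau(a)$. In both cases $j$ wins every dispute with $i$ over $a$.

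Conversely, let $\psi$ satisfy the four axioms. Suppose that $i$ envies $j$ at some outcome, and let $a$ be $j$'s assignment, which is an object by non-wastefulness. If $i$ lists only $a$, strategy-proofness and non-wastefulness leave her unassigned. Therefore
\begin{equation}\label{eq:dispute}
\text{$j$ wins every dispute with $i$ over $a$.}
\end{equation}
In a dispute between agents of different weights, the unique w-popular matching gives the object to the heavier one. So nobody ever envies a lighter agent. For distinct weights, Lemma~\ref{lem:sd} completes the proof.

With a tie, the induction in Lemma~\ref{lem:sd} shows that the agents in $H$ always receive their consistent SD assignments. Suppose that $x$ and $y$ envy each other, with $x$ holding $b$ and $y$ holding $a$. If $x$ lists only $a$, she is unassigned as above, and the assignments in $H$ do not change. Non-wastefulness forces $y$ to hold $a$, since $x$ wants it. But then a copy of $b$ is free, although $y$ prefers it, a contradiction. By Lemma~\ref{lem:sd}, every outcome of $\psi$ is therefore a consistent SD outcome.

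For each object $a$, fix a dispute between $x$ and $y$ over $a$, and let $\tau(a)$ be its winner. Whenever $x$ and $y$ both want the last copy of $a$ left by $H$, the one who misses it envies the one who gets it. By \eqref{eq:dispute}, the latter is $\tau(a)$. So $\psi$ is the $\tau$-SD.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Truth-telling is an equilibrium of an SD. In any equilibrium, each agent receives her true favorite among the options left by her predecessors, so the outcome is the truthful one. Sufficiency now follows from Theorem~\ref{thm:main}(ii).

For necessity, suppose that the weights are not tie-safe and that some mechanism is w-popular in equilibrium. An equilibrium remains an equilibrium if we move an object that an agent does not receive to the bottom of her true preference, since the set of assignments she prefers to her own can only shrink. We apply this to the two cases in the proof of Theorem~\ref{thm:main}(i).

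In Case~1, take an equilibrium at the problem where all three agents have the preference $a,b$. Some agent $j$ among them receives neither object. Moving $a$ to the bottom of her preference gives a problem at which w-popular matchings exist and all assign $b$ to $j$. The equilibrium survives, which is a contradiction.

In Case~2, take an equilibrium at $(L,L)$, with outcome $\mu$. One of $x,y$, say $y$, does not receive $d_1$. The equilibrium survives at $(L,A)$, so $\mu$ is the unique w-popular matching there and equals $\mu^x$ or $\mu^y$. Then $x$ does not receive $d_1$ either, so $\mu$ is also the unique w-popular matching at $(A,L)$. This contradicts \eqref{eq:flip}.
\end{proof}

\end{document}
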